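\documentclass[leqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{ex}[thm]{\bf Example}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ov}{\overline}
\numberwithin{equation}{section}

\begin{document}
\title[Cauchy decomposition by counting bumped letters]
{Cauchy decomposition of crystal graphs for $\gl_{m|n}$ by counting bumped letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions, of Kwon's decomposition of the
$(\gl_{m|n},\gl_{u|v})$-bicrystal of matrices, including the list of its highest
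weight elements. The main step is to count the letters which leave the first
column during Schensted's insertion.
\end{abstract}

\maketitle

\section{Introduction}
By Howe duality \cite{CW,H}, the supersymmetric algebra of
$\mathbb{C}^{m|n}\otimes\mathbb{C}^{u|v}$ is a multiplicity-free module over
$\gl_{m|n}\oplus\gl_{u|v}$. Its components are indexed by
$\cP_{m|n}\cap\cP_{u|v}$, where $\cP_{m|n}$ is the set of partitions $\lambda$
with $\lambda_{m+1}\leq n$. Its monomials are indexed by a set $\M$ of matrices,
on which the Kashiwara operators \cite{BKK} of both superalgebras act. Kwon
\cite[Theorem 3.11]{Kw} proved that inserting the word of a matrix and the word
of its transpose gives an isomorphism of bicrystals
\begin{equation}\label{main}
\pi:\M\longrightarrow\bigoplus_{\lambda\in\cP_{m|n}\cap\cP_{u|v}}
\B_{m|n}(\lambda)\times\B_{u|v}(\lambda),
\end{equation}
where $\B_{m|n}(\lambda)$ is the crystal of hook semistandard tableaux of shape
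$\lambda$. The same theorem determines the highest weight matrix $A_\lambda$ of
each component. For ordinary Lie algebras, see \cite{DK,La,vL}.

The proof in \cite{Kw} first checks, case by case, that the two families of
operators commute. It then uses three results on tableaux: insertion respects
the operators \cite{BKK}, the graph $\B_{m|n}(\lambda)$ is connected \cite{BKK},
and equivalent tableaux are equal \cite{KK}. Finally it classifies the highest
weight matrices in four steps. Another known approach to statements of this kind
combines the first of these three results with the symmetry of the Knuth
correspondence (cf.\ \cite[Chapter 9]{BS}, \cite[Lemma 2.5]{HK}). Much of the
work then lies in the symmetry theorem. Super versions of that theorem were
proved by Muth \cite{Mu} for mixed insertion, using standardization, and by Hage
\cite{Ha} for row insertion, using a signed matrix-ball construction.

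Our aim is to reduce the second approach to a few elementary steps. Let
$A^\flat$ be the matrix of the letters which are bumped out of the first column
when $A\in\M$ is inserted. Every letter either stays in that column or leaves it.
Hence, in each upper left rectangle,
\begin{equation}\label{idea}
(\text{sum of }A)-(\text{sum of }A^\flat)=(\text{length of a longest chain in }A).
\end{equation}
This determines $A^\flat$, and it treats rows and columns alike. The symmetry
follows at once, for all parities together, and the same identity computes
$\pi(A_\lambda)$. The Kashiwara operators have to be compared only with a single
bump, and that comparison reduces to three formulas in two letters. We need no
connectedness theorem, Knuth relations, standardization or matrix-ball
construction. The commutation of the operators and the classification of the
highest weight matrices come out as consequences. Apart from the definition of
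the crystal of words, everything we use is proved below. We do not discuss the
dual and semi-infinite variants in \cite[Sections 4 and 5]{Kw}.

Several ingredients are classical. Lemmas \ref{column} and \ref{Schensted} are
hook versions of results of Schensted and Knuth \cite{Sch,Kn} (cf.\
\cite{BR,Fu}), and the compatibility of insertion with the operators in
Proposition \ref{insertion} is due to Benkart, Kang and Kashiwara \cite{BKK}.
Proving symmetry by induction on the bumped letters is Knuth's idea \cite{Kn}.
The identity \eqref{idea} is a numerical form of Viennot's shadow construction
\cite{Vi} (see also \cite[Section 4.2, Appendix A.4]{Fu}), and a similar
conservation law appears in the Pitman transform \cite[Section 3.1]{DNV}. Our
contribution is the shorter derivation of the theorem from these ideas.

Section 2 treats the insertion of words. In Section 3, we pass to matrices, prove
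\eqref{idea}, and deduce the decomposition.

\section{Crystal graphs of words and column insertion}

\subsection{Definitions}
Consider the alphabet
$$\B_{m|n}=\{\,\ov{m}<\cdots<\ov{1}<1<\cdots<n\,\},$$
in which the barred letters are {\it even} and the others are {\it odd}. Write
$a\prec b$ if $a<b$, or if $a=b$ is odd. Thus $a\nprec b$ means that $a>b$, or
that $a=b$ is even. Both relations are transitive, and
\begin{equation}\label{monotone}
a\leq b\prec c\leq d\quad\Longrightarrow\quad a\prec d.
\end{equation}
An {\it ascent} of a word $w=w_1\cdots w_r$ is an index $k<r$ with
$w_k\prec w_{k+1}$. We call $w$ a {\it column word} if every $k<r$ is an ascent,
and a {\it row word} if none is. Subwords, which need not be consecutive, inherit
either property.

The simple roots of $\gl_{m|n}$ correspond to the pairs $s<t$ of adjacent
letters. The {\it Kashiwara operators} $e,f$ of such a pair act on the subword of
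$w$ formed by the letters $s,t$, as follows (\cite{BKK}, \cite[Section 2.2]{Kw}).
\begin{itemize}
\item[(1)] If $s,t$ are even, cancel factors $st$ repeatedly, leaving $t^ps^q$.
Then $e$ turns the last remaining $t$ into $s$, and $f$ turns the first remaining
$s$ into $t$.
\item[(2)] If $s,t$ are odd, cancel factors $ts$ repeatedly, leaving $s^pt^q$.
Then $e$ turns the first remaining $t$ into $s$, and $f$ turns the last remaining
$s$ into $t$.
\item[(3)] If $s$ is even and $t$ is odd, keep only the first letter of the
subword. Then $e$ turns it from $t$ into $s$, and $f$ from $s$ into $t$.
\end{itemize}
The result is $0$ if the required letter is missing. For words $w,w'$, we have
$fw=w'$ if and only if $ew'=w$. The weight of $w$ is its content, and
$\varepsilon(w),\varphi(w)$ are the numbers of times that $e,f$ can be applied to
$w$. This is the crystal structure of the tensor powers of $\B_{m|n}$. In
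particular, each $x\in\{e,f\}$ obeys the {\it tensor product rule}: $x(UWV)$ is
one of $(xU)WV$, $U(xW)V$, $UW(xV)$, and the choice depends on $W$ only through
its weight, $\varepsilon(W)$ and $\varphi(W)$.

In this section, we fix $s<t$ and $x\in\{e,f\}$.

\begin{lem}\label{ascents}
If $xw\neq 0$, then $w$ and $xw$ have the same ascents.
\end{lem}
\pf Any other letter compares in the same way with $s$ and with $t$, so we need
only consider a factor $w_kw_{k+1}$ in the letters $s,t$. In case (1), it is an
ascent exactly when it is $st$. In case (2), it fails to be an ascent exactly
when it is $ts$. Such a factor is cancelled, so neither $e$ nor $f$ destroys it.
Since they are mutually inverse, neither creates it. In case (3), we have an
ascent exactly when $w_{k+1}=t$, and $x$ does not change $w_{k+1}$, which is not
the first letter of the subword. \qed

\subsection{Column insertion}
Adjoin an odd letter $\infty$, larger than all others. We write a column word
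$C=c_1c_2\cdots$ from top to bottom, and regard the empty places below it as
filled with $\infty$. To {\it insert} $b\in\B_{m|n}$ into $C$, find the first $p$
with $c_p\nprec b$, and replace $c_p$ by $b$. We say that $b$ {\it lands} in row
$p$ and {\it bumps} $c_p$. The result is a column word, because
$c_{p-1}\prec b\leq c_p\prec c_{p+1}$.

\begin{lem}\label{column}\mbox{}
\begin{itemize}
\item[(1)] Insert $a$ and then $b$ into a column, and let $a',b'$ be the letters
which they bump, possibly $\infty$. Then $a\prec b$ if and only if $a'\prec b'$.
\item[(2)] Insert the letters of $w$ successively into one column, initially
empty. For $y\in\B_{m|n}$, the number of entries $\leq y$ in the result is the
greatest length of a column subword of $w$ with all letters $\leq y$.
\end{itemize}
\end{lem}
\pf (1) If $a\prec b$, then $b$ lands below $a$. So $a'$ stood above $b'$ in the
original column, and $a'\prec b'$. Otherwise $b$ lands weakly above $a$, so
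$b'\leq a$. Since $a'\nprec a$, \eqref{monotone} gives $a'\nprec b'$.

(2) It suffices to show that the $k$th entry $c_k$ is the least possible last
letter of a column subword of length $k$, and is $\infty$ if there is no such
subword. Assume this for $w$, and append a letter $b$ which lands in row $p$.
Then $b$ ends a column subword of length $k$ if and only if $k=1$ or
$c_{k-1}\prec b$, that is, $k\leq p$. Since $c_k\leq b\leq c_p$ for $k<p$, the
$p$th minimum becomes $b$ and the others are unchanged. \qed\vskip 3mm

A {\it (hook semistandard) tableau} is a filling of a Young diagram with letters
of $\B_{m|n}$ such that the columns are column words, and $b\nprec a$ whenever an
entry $b$ has left neighbor $a$. The set $\B_{m|n}(\lambda)$ of tableaux of shape
$\lambda$ is non-empty exactly when $\lambda\in\cP_{m|n}$. The Kashiwara
operators act on a tableau through its word $\cdots C_2C_1$, where
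$C_1,C_2,\ldots$ are its columns from left to right.

To insert a letter into a tableau, insert it into the first column, insert the
bumped letter into the second column, and continue until $\infty$ is bumped. This
creates one box. Let $P(w)$ be the result of inserting $w_1,\ldots,w_r$ in turn
into the empty tableau. An ordering of the boxes of a Young diagram is
{\it standard} if every box comes after its left and upper neighbors.

\begin{lem}\label{Schensted}
The map sending $w$ to $P(w)$ and the order of creation of its boxes is a
bijection from words to tableaux with a standard ordering of their boxes. The
$(k+1)$st box lies in a lower row than the $k$th if and only if
$w_k\prec w_{k+1}$, and in a later column if and only if $w_k\nprec w_{k+1}$.
\end{lem}
\pf Insert $b_0$ into a tableau. Say that $b_{j-1}$ bumps $b_j$ from row $p_j$ of
column $j$ for $1\leq j\leq q$, where $b_q=\infty$. For $j<q$, the old right
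neighbor $d$ of $b_j$ satisfies $d\nprec b_j$, so $p_{j+1}\leq p_j$. Hence the
new left neighbor $a$ of $b_j$ is at most $b_{j-1}$, and $b_j\nprec a$. The left
neighbors of the unmoved entries can only decrease. So the result is a tableau.

Conversely, remove the entry $b_{q-1}$ from a corner $(p_q,q)$ of a tableau,
leaving $b_q=\infty$. For $j=q-1,\ldots,1$, let $b_j$ replace the lowest entry
$b_{j-1}$ of column $j$ such that $b_j\nprec b_{j-1}$, say in row $p_j$. The old
left neighbor of $b_j$ satisfies this condition, so $p_j$ exists and
$p_j\geq p_{j+1}$. The column remains a column word. The new right neighbor $d$
of $b_j$ is at least $b_{j+1}$, so $d\nprec b_j$. The right neighbors of the
unmoved entries can only increase. So we obtain a tableau and a letter $b_0$. The
two procedures undo each other in every column, and the first assertion follows
by induction on the length of $w$.

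Let the $k$th box lie in column $q_k$. Apply Lemma \ref{column}(1) to the columns
$1,\ldots,\min(q_k,q_{k+1})$. At least one of the two letters $a',b'$ bumped from
the last of these columns is $\infty$. Therefore
$$w_k\prec w_{k+1}\iff a'\prec b'\iff b'=\infty\iff q_{k+1}\leq q_k.$$
Finally, in a standard ordering, the next box always lies in a lower row or in a
later column. It cannot do both, since another box would then come between the
two. \qed

\subsection{Insertion and the Kashiwara operators}
Suppose that inserting $b$ into a column word $C$ gives $C'$ and bumps $b'$. Put
$\rho(Cb)=b'C'$, where all letters $\infty$ are omitted, and put $\rho(0)=0$. By
Lemma \ref{ascents}, $x(Cb)$ is $0$ or is again a column word followed by a
letter.

\begin{lem}\label{bump}
We have $\rho(x(Cb))=x\rho(Cb)$.
\end{lem}
\pf Write $C=LDR$, where the letters of $L$ are $<s$, those of $D$ are $s$ or
$t$, and those of $R$ are $>t$. By Lemma \ref{ascents}, each of the following two
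cases is preserved by $x$.

\textsc{Case 1}. Suppose that $b\notin\{s,t\}$, or that $b\in\{s,t\}$ and $Db$ is
a column word. In the first event, $s\prec b$ if and only if $t\prec b$, so no
letter of $D$ other than the first can be bumped. In the second, $b$ lands
immediately below $LD$. In both, $x$ does not change the landing row, and hence
does not change the permutation of positions by which $\rho$ acts. This
permutation keeps the letters $s,t$ in their relative order, so it commutes with
$x$.

\textsc{Case 2}. Suppose that $b\in\{s,t\}$ and $Db$ is not a column word. Then
$b$ bumps a letter of $D$, and $\rho(LDRb)=b'LD'R$, where $b'D'=\rho(Db)$. So we
may assume that $C=D$. If $D$ has one letter, then $\rho$ is the identity.
Otherwise $Db$ and its image are as follows:
$$
\begin{array}{lll}
s,t\text{ even:} & \rho(st\,b)=b\,st, & \\
s,t\text{ odd:} & \rho(E\,ts)=ts\,E, & E=s^pt^q,\\
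s\text{ even},\ t\text{ odd:}\quad & \rho(c\,t^qs)=c\,s\,t^q,\quad & c\in\{s,t\}.
\end{array}
$$
In the first two lines, $\rho$ only moves a cancelled pair, and $x$ acts on $b$,
respectively $E$, on both sides. In the third, $x$ acts on $c$ on both sides.
\qed

\begin{prop}\label{insertion}
We have $P(xw)=xP(w)$, where $P(0)=0$. If $xw\neq0$, then the insertions of $w$
and $xw$ create the same boxes in the same order.
\end{prop}
\pf Record each stage of the insertion of $w$ as a word
$$\cdots C_{j+1}\,(C_j\,b)\,C_{j-1}\cdots C_1\,w_{k+1}\cdots w_r,$$
where $b$ is about to enter the column $C_j$, which may be empty. The first stage
is $w$, the last is the word of $P(w)$, and each step applies $\rho$ to the
factor in parentheses. The map $\rho$ preserves weights, and by Lemma \ref{bump}
it preserves $\varepsilon$ and $\varphi$. So each step commutes with $x$, by that
lemma and the tensor product rule. A step creates a box, and ends the insertion
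of $w_k$, exactly when $C_jb$ is a column word. By Lemma \ref{ascents}, this
condition is unaffected by $x$. Hence $x$ either kills all the stages for $w$, or
carries them to the stages for $xw$, with the same column lengths throughout.
\qed\vskip 3mm

Since every tableau is of the form $P(w)$, this also shows that
$\B_{m|n}(\lambda)\cup\{0\}$ is stable under the Kashiwara operators.

\section{The bicrystal of matrices and its decomposition}

\subsection{Matrices and biwords}
Fix $m,n,u,v\geq 0$ with $m+n>0$ and $u+v>0$. Let $\M$ be the set of matrices
$A=(a_{yz})$ of non-negative integers, indexed by $y\in\B_{m|n}$ and
$z\in\B_{u|v}$, such that $a_{yz}\leq1$ when $y$ and $z$ have different parities.

Let $\bi_z$ be the word which contains each $y$ exactly $a_{yz}$ times, in
decreasing order if $z$ is even and in increasing order if $z$ is odd. The
condition on the entries of $A$ says precisely that
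\begin{equation}\label{blocks}
\text{$\bi_z$ is a row word for even $z$, and a column word for odd $z$.}
\end{equation}
Let $\bi(A)=i_1\cdots i_r$ be the product of the words $\bi_z$ in increasing
order of $z$. Let $\bj(A)=j_1\cdots j_r$, where $j_k=z$ if $i_k$ comes from
$\bi_z$.

A Kashiwara operator $x$ for $\gl_{m|n}$ acts on $A$ by acting on $\bi(A)$ and
fixing $\bj(A)$. This preserves \eqref{blocks} by Lemma \ref{ascents}. An
operator $x$ for $\gl_{u|v}$ acts by $x^*A=(xA^t)^t$. The two weights of $A$ are
those of $\bi(A)$ and $\bi(A^t)$. These are the crystal structures of
\cite[Section 3]{Kw}, and the map in \eqref{main} is
$$\pi(A)=(P_1(A),P_2(A))=\bigl(P(\bi(A)),\,P(\bi(A^t))\bigr).$$
We also define a filling $Q(A)$ of the shape of $P_1(A)$, by writing $j_k$ in the
box created by $i_k$.

\subsection{The matrix of bumped letters}
Insert $\bi(A)$, and let $a^\flat_{yz}$ be the number of letters $y$ bumped from
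the first column during the insertion of $\bi_z$. By Lemma \ref{column}(1), the
letters bumped by $\bi_z$ form a row word for even $z$ and a column word for odd
$z$. This remains true when the letters $\infty$ are omitted. Hence
$A^\flat=(a^\flat_{yz})$ belongs to $\M$, and $\bi(A^\flat)$ is exactly the word
which enters the second column. Consequently,
\begin{equation}\label{peel}
\text{deleting the first columns of $P_1(A),Q(A)$ gives $P_1(A^\flat),Q(A^\flat)$.}
\end{equation}

Regard $A$ as a multiset of {\it points}, with $a_{yz}$ copies of $(y,z)$. A
{\it chain} is a submultiset which can be listed as $(y_1,z_1),\ldots,(y_d,z_d)$
with
$$y_1\prec\cdots\prec y_d\qquad\text{and}\qquad z_1\prec\cdots\prec z_d.$$
Let $N_A(y,z)$ be the number of points in the rectangle
$\{\,(y',z')\,|\,y'\leq y,\ z'\leq z\,\}$, and let $h_A(y,z)$ be the greatest
size of a chain in that rectangle. The function $N_A$ determines $A$, by taking
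differences.

\begin{prop}\label{count}
After the words $\bi_{z'}$ with $z'\leq z$ have been inserted, the first column
has $h_A(y,z)$ entries $\leq y$. Moreover,
\begin{equation}\label{conservation}
N_{A^\flat}=N_A-h_A,
\end{equation}
and $(A^t)^\flat=(A^\flat)^t$.
\end{prop}
\pf By \eqref{blocks}, a column subword of $\bi(A)$ takes at most one letter from
$\bi_z$ when $z$ is even, so its points form a chain. Conversely, the points of a
chain can be found in their order in $\bi(A)$, since $\bi_z$ is increasing when
$z$ is odd. The first assertion is therefore Lemma \ref{column}(2).

At that moment, $N_A(y,z)$ letters $\leq y$ have entered the first column, and
$N_{A^\flat}(y,z)$ of them have left it. This proves \eqref{conservation}. The
definitions of $N_A$ and $h_A$ are symmetric in the two coordinates, so the last
assertion follows. \qed

\begin{cor}\label{symmetry}
For $A\in\M$, we have $P_2(A)=Q(A)$.
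\end{cor}
\pf We use induction on the number of points, the case $A=0$ being trivial. Let
$y$ be the largest letter of $\B_{m|n}$. The first columns of $Q(A)$ and
$P_1(A^t)$ are weakly increasing. By Proposition \ref{count}, they have
$h_A(y,z)$ and $h_{A^t}(z,y)$ entries $\leq z$, respectively. These numbers are
equal for all $z$, so the first columns agree. By \eqref{peel}, the remaining
columns form $Q(A^\flat)$ and $P_1((A^t)^\flat)=P_2(A^\flat)$, which agree by
induction. \qed

\begin{ex}{\rm
Let $m|n=u|v=1|2$, and let
$$
A=\begin{pmatrix}2&0&1\\1&1&2\\0&2&0\end{pmatrix},\qquad\text{so that}\qquad
h_A=\begin{pmatrix}1&1&1\\1&2&4\\1&4&4\end{pmatrix},\quad
A^\flat=\begin{pmatrix}1&0&1\\1&0&0\\0&0&2\end{pmatrix}.
$$
The three words $\bi_z$ are $1\,\ov1\,\ov1$, \ $1\,2\,2$ and $\ov1\,1\,1$. After
their insertion, the first column is successively $\ov1$, \ $\ov1\,1\,2\,2$ and
$\ov1\,1\,1\,1$, as recorded by the columns of $h_A$. At $(y,z)=(1,2)$, the
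identity \eqref{conservation} reads $3=7-4$.}
\end{ex}

\subsection{Highest weight matrices and the decomposition}
The {\it highest weight tableau} $H^\lambda_{m|n}$ has in its box $(k,c)$ the
entry $\ov{m-k+1}$ if $k\leq m$, and the entry $c$ if $k>m$. Following
\cite{Kw}, let $\M_{\rm h.w.}$ be the set of $A\in\M$ such that
$\pi(A)=(H^\lambda_{m|n},H^\mu_{u|v})$ for some $\lambda$ and $\mu$.

Let $\lambda\in\cP_{m|n}\cap\cP_{u|v}$, and put $S=H^\lambda_{m|n}$ and
$T=H^\lambda_{u|v}$. Pair the $k$th row of $S$, read backwards, with the $k$th
row of $T$. This gives a multiset
\begin{equation}\label{Dk}
D_k=\bigl\{\,\bigl(S(k,\lambda_k+1-c),\,T(k,c)\bigr)\ \big|\ 1\leq c\leq\lambda_k\,\bigr\}.
\end{equation}
We define $A_\lambda$ to be the sum of the multisets $D_k$. Exchanging the two
alphabets transposes $A_\lambda$. If $m\geq u$, then $D_k$ consists of
\begin{itemize}
\item[(1)] $\lambda_k$ copies of $(\ov{m-k+1},\ov{u-k+1})$, for $k\leq u$,
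\item[(2)] the points $(\ov{m-k+1},c)$ with $1\leq c\leq\lambda_k$, for
$u<k\leq m$,
\item[(3)] the points $(c',c)$ with $c,c'\geq1$ and $c+c'=\lambda_k+1$, for
$k>m$.
\end{itemize}
So $A_\lambda\in\M$, and it is the matrix $A_\lambda$ of \cite[Section 3.3]{Kw}.
The entry called $\nu_l$ there is the number of $k>m$ with $\lambda_k=l$.

\begin{lem}\label{highest}
We have $\pi(A_\lambda)=(H^\lambda_{m|n},H^\lambda_{u|v})$.
\end{lem}
\pf We may assume that $m\geq u$. Put $A=A_\lambda$, and fix a rectangle with
corner $(y,z)$. Let $\alpha_k$ be the number of entries $\leq y$ in row $k$ of
$S$, and $\beta_k$ the number of entries $\leq z$ in row $k$ of $T$. By
\eqref{Dk}, the rectangle contains
$$d_k=\max(\alpha_k+\beta_k-\lambda_k,\,0)$$
points of $D_k$. We claim that
\begin{equation}\label{height}
h_A(y,z)=\bigl|\{\,k\,|\,d_k>0\,\}\bigr|.
\end{equation}
A chain contains at most one point of each $D_k$, because the two rows in
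\eqref{Dk} are paired in opposite directions. Conversely, the points
$(S(k,1),T(k,1))\in D_k$ with $k\leq m$ and $d_k>0$ form a chain in the
rectangle. If $d_k>0$ for some $k>m$, then $y$ and $z$ are unbarred, and the path
$$(1,1),(2,1),\ldots,(y,1),(y,2),\ldots,(y,z)$$
meets every such antidiagonal $D_k$. These meeting points, one for each $k$ and
taken in their order along the path, continue the chain. This proves
\eqref{height}.

When $z$ is the largest letter, we have $d_k=\alpha_k$. So Proposition
\ref{count} and \eqref{height} show that $P_1(A)$ and $S$ have the same first
column. Taking $y$ largest instead, we see that the same holds for $P_2(A)$ and
$T$.

Now delete the first columns of $S$ and $T$, obtaining $S^-$ and $T^-$, and form
the matrix $A^-$ from them by \eqref{Dk}. This replaces each $d_k$ by
$\max(d_k-1,0)$. Hence $N_{A^-}=N_A-h_A$ by \eqref{height}, and $A^-=A^\flat$ by
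\eqref{conservation}. But $S^-$ and $T^-$ are again highest weight tableaux, once
we drop the letter $1$ from each alphabet which contains it and renumber the odd
letters. By induction on $\lambda_1$, starting from the empty partition, we have
$\pi(A^\flat)=(S^-,T^-)$. Therefore $\pi(A)=(S,T)$, by \eqref{peel} and Corollary
\ref{symmetry}. \qed

\begin{thm}[{\cite[Theorem 3.11]{Kw}}]\label{theorem}
The Kashiwara operators for $\gl_{m|n}$ and for $\gl_{u|v}$ commute on $\M$, and
$$\pi:\M\longrightarrow\bigoplus_{\lambda\in\cP_{m|n}\cap\cP_{u|v}}
\B_{m|n}(\lambda)\times\B_{u|v}(\lambda)$$
is an isomorphism of $(\gl_{m|n},\gl_{u|v})$-bicrystals. Furthermore,
$$\M_{\rm h.w.}=\{\,A_\lambda\,|\,\lambda\in\cP_{m|n}\cap\cP_{u|v}\,\}.$$
\end{thm}
\pf By Corollary \ref{symmetry}, $\pi(A)=(P_1(A),Q(A))$ is a pair of tableaux of
the same shape. Let $(S,T)$ be any such pair, of shape $\lambda$, and let us
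solve $\pi(A)=(S,T)$. The word $\bj(A)$ must list the entries of $T$ in
increasing order. By Lemma \ref{Schensted}, the words $\bi$ with $P(\bi)=S$
correspond to the standard orderings of the boxes of $\lambda$. The equation
$Q(A)=T$ says that the entries of $T$ weakly increase along the ordering. By the
same lemma, \eqref{blocks} says that boxes with equal entries are taken from left
to right if the entry is even, and from top to bottom if it is odd. Since $T$ is
a tableau, exactly one ordering satisfies these conditions, and it is standard.
So $\pi$ is a bijection.

For an operator $x$ of $\gl_{m|n}$, Proposition \ref{insertion} gives
$P_1(xA)=xP_1(A)$, and also $Q(xA)=Q(A)$ if $xA\neq0$. Thus
$$\pi(xA)=(xP_1(A),P_2(A)),$$
where $\pi(0)=0$ and a pair containing $0$ is read as $0$. Transposition
exchanges $P_1$ and $P_2$, so for an operator $x$ of $\gl_{u|v}$ we also have
$$\pi(x^*A)=(P_1(A),xP_2(A)).$$
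The two families of operators act on different factors of the target, so they
commute on $\M$. The bijection $\pi$ preserves both weights and commutes with all
the operators, so it also preserves $\varepsilon$ and $\varphi$. Hence it is an
isomorphism of bicrystals.

Finally, if $\pi(A)=(H^\lambda_{m|n},H^\mu_{u|v})$, then $\lambda=\mu$, and
$A=A_\lambda$ by Lemma \ref{highest} and the injectivity of $\pi$. The same lemma
shows that every $A_\lambda$ belongs to $\M_{\rm h.w.}$. \qed\vskip 3mm

Let $hs_\lambda$ denote the weight generating function of the tableaux of shape
$\lambda$. Comparing weights in Theorem \ref{theorem} gives the super Cauchy
identity
$$
\frac{\prod_{|y|\neq|z|}(1+X_yY_z)}{\prod_{|y|=|z|}(1-X_yY_z)}
=\sum_{\lambda\in\cP_{m|n}\cap\cP_{u|v}}hs_\lambda(X)\,hs_\lambda(Y),
$$
where $y\in\B_{m|n}$, $z\in\B_{u|v}$, and $|\cdot|$ denotes parity.

\begin{thebibliography}{99}
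\bibitem{BKK} G. Benkart, S.-J. Kang, M. Kashiwara, {\it Crystal bases for the
quantum superalgebra $U_q(\gl(m,n))$}, J. Amer. Math. Soc. {\bf 13} (2000),
295--331.

\bibitem{BR} A. Berele, A. Regev, {\it Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras}, Adv. Math. {\bf 64}
(1987), 118--175.

\bibitem{BS} D. Bump, A. Schilling, {\it Crystal bases: representations and
combinatorics}, World Scientific, 2017.

\bibitem{CW} S.-J. Cheng, W. Wang, {\it Howe duality for Lie superalgebras},
Compositio Math. {\bf 128} (2001), 55--94.

\bibitem{DK} V. I. Danilov, G. A. Koshevoy, {\it Bi-crystals and crystal
$(GL(V),GL(W))$ duality}, RIMS preprint, 2004.

\bibitem{DNV} D. Dauvergne, M. Nica, B. Vir\'ag, {\it RSK in last passage
percolation: a unified approach}, arXiv:2106.09836.

\bibitem{Fu} W. Fulton, {\it Young tableaux}, Cambridge University Press, 1997.

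\bibitem{Ha} N. Hage, {\it A super Robinson--Schensted--Knuth correspondence with
symmetry and the super Littlewood--Richardson rule}, arXiv:2206.15451.

\bibitem{HK} T. Heo, J.-H. Kwon, {\it Combinatorial Howe duality of symplectic
type}, arXiv:2008.05093.

\bibitem{H} R. Howe, {\it Remarks on classical invariant theory}, Trans. Amer.
Math. Soc. {\bf 313} (1989), 539--570.

\bibitem{KK} S.-J. Kang, J.-H. Kwon, {\it Tensor product of crystal bases for
$U_q(\gl(m,n))$-modules}, Comm. Math. Phys. {\bf 224} (2001), 705--732.

\bibitem{Kn} D. E. Knuth, {\it Permutations, matrices, and generalized Young
tableaux}, Pacific J. Math. {\bf 34} (1970), 709--727.

\bibitem{Kw} J.-H. Kwon, {\it Crystal graphs for Lie superalgebras and Cauchy
decomposition}, J. Algebraic Combin. {\bf 25} (2007), 57--100. Numbering follows
the arXiv version of January 2006.

\bibitem{La} A. Lascoux, {\it Double crystal graphs}, in: Studies in memory of
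Issai Schur, Progr. Math. {\bf 210}, Birkh\"auser, 2003, 95--114.

\bibitem{vL} M. A. A. van Leeuwen, {\it Double crystals of binary and integral
matrices}, Electron. J. Combin. {\bf 13} (2006), R86.

\bibitem{Mu} R. Muth, {\it Super RSK correspondence with symmetry},
arXiv:1711.00420.

\bibitem{Sch} C. Schensted, {\it Longest increasing and decreasing subsequences},
Canad. J. Math. {\bf 13} (1961), 179--191.

\bibitem{Vi} G. Viennot, {\it Une forme g\'eom\'etrique de la correspondance de
Robinson--Schensted}, in: Combinatoire et repr\'esentation du groupe
sym\'etrique, Lecture Notes in Math. {\bf 579}, Springer, 1977, 29--58.
\end{thebibliography}

\end{document}
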